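\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\IF}{\mathrm{IF}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the efficiency of weighted\\ nearest neighbour functional estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berrett and Samworth showed that weighted nearest neighbour estimators of two-sample integral functionals attain the efficient mean squared error, uniformly over classes of densities that need not be bounded away from zero. We give a short, self-contained proof of their theorem, under slightly weaker conditions on the tuning parameters. The original argument approximates the joint law of the nearest neighbour distances from two different points. Ours requires only the law of the distances from a single point: an elementary variance inequality for averages of local statistics turns a one-point Bahadur representation into a linearisation of the whole estimator. The associated central limit theorem then follows at once, without the additional moment and tuning conditions previously imposed.
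\end{abstract}

\section{Introduction}

Given independent samples $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ from densities $f$ and $g$ on $\R^d$, we wish to estimate
\[
T = T(f,g) := \int_{\X} f(x)\phi\bigl(f(x),g(x)\bigr)\,dx, \qquad \X := \{x : f(x)>0,\ g(x)>0\}.
\]
The Kullback--Leibler and R\'enyi divergences are the leading examples. In both cases $\phi$ is singular at the boundary of its domain, so regions of low density need care.

Nearest neighbour methods for such problems go back to \citet{KL87}. Let $\rho_{(j),i,X}$ and $\rho_{(j),i,Y}$ denote the $j$th smallest distance from $X_i$ to the points of $\{X_l : l \neq i\}$ and of $\{Y_1,\ldots,Y_n\}$ respectively, and let $V_d$ be the volume of the unit ball. The estimators studied here are
\begin{equation}
\label{Eq:Est}
\widetilde{T}_{j,j'} := \frac{1}{m}\sum_{i=1}^m \phi\biggl(\frac{j}{mV_d\rho_{(j),i,X}^d},\frac{j'}{nV_d\rho_{(j'),i,Y}^d}\biggr), \qquad
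\widehat{T}_{m,n} := \sum_{j=1}^{k_X}\sum_{j'=1}^{k_Y} w_{X,j}w_{Y,j'}\widetilde{T}_{j,j'},
\end{equation}
where the weights are designed to remove the leading bias terms. Extending work of \citet{BSY19} on Shannon entropy, \citet[Theorem~2]{BS23} proved that the mean squared error of $\widehat{T}_{m,n}$ is $v_1/m + v_2/n + o(1/m+1/n)$, where $v_1$ and $v_2$ are the constants that appear in their local asymptotic minimax lower bound.

Most of their proof concerns the variance. They express the joint law of four nearest neighbour distances through multinomial probabilities, compare it with a product of Dirichlet laws, integrate by parts, apply the multivariate Berry--Esseen theorem of \citet{Gotze91} and bound fifteen remainder terms. Asymptotic normality is obtained by a further argument involving Poissonisation, a Voronoi partition and a dependency graph. Shorter arguments based on the inequality of \citet{ES81} are available for related estimators \citep[e.g.][]{BD15,SP16,MSH17}, but these give the order of the variance rather than its constant. Stabilisation methods yield normal approximations for one-sample entropy estimators standardised by their exact variance \citep{SBP22,CS26}. We know of no other proof of the theorem of Berrett and Samworth.

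Our main result (Theorem~\ref{Thm:Main}) is that $\widehat{T}_{m,n}-T$ is a sum of independent random variables, up to an error that is negligible in mean square. Both the risk expansion and the central limit theorem can be read off from this statement, which turns out to be easier to prove than either. We replace the average over $i$ in~\eqref{Eq:Est} by an integral, and then replace each nearest neighbour distance by the number of observations in a ball of deterministic radius. A variance inequality (Lemma~\ref{Lemma:Local}) allows the error in the second step to be assessed one location at a time, so that no joint law has to be approximated.

Several ingredients are borrowed. The treatment of the bias is a streamlined version of that of \citet{BS23}, from whom we take the removal of a low density region by H\"older's inequality, the use of beta moments and the radius estimates in Lemma~\ref{Lemma:Radius}. The passage from the average to the integral is a leave-one-out stability argument of the kind introduced by \citet{RW78}; Lemma~\ref{Lemma:LOO} is a variant of \citet[Theorem~2]{BBJM20}. The approximation of an order statistic by a count is due to \citet{Bahadur66}, and its mean squared error was studied by \citet{Duttweiler73} and \citet{Watts78}; nearest neighbour and fixed-radius density estimators were compared by \citet{MY77}. Our contribution lies in combining these ideas through Lemma~\ref{Lemma:Local}. All of the lemmas are proved below.

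Section~\ref{Sec:Main} states the main results. Sections~\ref{Sec:Bias} and~\ref{Sec:Variance} reduce them to three propositions and explain the ideas involved, and Section~\ref{Sec:Proofs} contains the proofs.

We close the introduction with some notation. The closed Euclidean ball of radius $r$ about $x$ is $B_x(r)$, the Euclidean norm of a vector or array is $\|\cdot\|$, and $\mu_\alpha(f) := \int \|x\|^\alpha f(x)\,dx$. For a random variable $Z$ and $q>0$, we set $\|Z\|_{L_q} := (\E|Z|^q)^{1/q}$, with the usual meaning when $q = 1/0 = \infty$, and we write $Z = o_{L_2}(t)$ if $\|Z\|_{L_2} = o(t)$. Finally, $\kappa^- := \max(-\kappa,0)$ and $\nu := m \wedge n$. A prime marks a quantity associated with the second sample, and never denotes a derivative.

\section{Main results}
\label{Sec:Main}

We first recall the setting of \citet{BS23}. For $\xi = (\kappa_1,\kappa_2,\beta^*,L) \in \Xi := \R^2 \times (\mathbb{N}\setminus\{1\}) \times (1,\infty)$, the class $\Phi(\xi)$ consists of those $\phi:(0,\infty)^2 \to \R$ whose partial derivatives $\phi_{\ell_1\ell_2} := \partial^{\ell_1+\ell_2}\phi/\partial u^{\ell_1}\partial v^{\ell_2}$ exist and satisfy
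\begin{equation}
\label{Eq:Phi}
|u^{\ell_1}v^{\ell_2}\phi_{\ell_1\ell_2}(u,v)| \leq L(u\wedge 1)^{\kappa_1}(u \vee 1)^L(v\wedge 1)^{\kappa_2}(v \vee 1)^L \quad \text{whenever } \ell_1+\ell_2 \leq \beta^*.
\end{equation}
For $\beta>0$ and $\underline{\beta} := \lceil \beta \rceil - 1$, let $M_{f,\beta}(x)$ be the infimum of those $M \geq 1$ such that
\[
\|f^{(t)}(x)\| \leq f(x)M^t \quad \text{and} \quad \|f^{(\underline{\beta})}(z) - f^{(\underline{\beta})}(y)\| \leq f(x)M^\beta\|z-y\|^{\beta-\underline{\beta}}
\]
for all $1 \leq t \leq \underline{\beta}$ and $y,z \in B_x(1/M)$, where $f^{(t)}$ is the array of $t$th derivatives and $\inf \emptyset := \infty$. On $\X$, put
\[
M_\beta := M_{f,\beta} \vee M_{g,\beta}, \qquad A := M_\beta^d/f, \qquad A' := M_\beta^d/g.
\]
For $\vartheta = (\alpha,\beta,\lambda_1,\lambda_2,C) \in \Theta := (0,\infty)^5$, the class $\mathcal{F}_{d,\vartheta}$ consists of the pairs $(f,g)$ for which each of
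\[
\|f\|_\infty, \quad \|g\|_\infty, \quad \mu_\alpha(f), \quad \mu_{1/C}(g), \quad \int_\X f\bigl\{A^{\lambda_1} + (A')^{\lambda_2}\bigr\}, \quad \int_\X f^{2+2\kappa_1-1/C}g^{2\kappa_2-1-1/C}
\]
is at most $C$. It is understood that $\Prob(X_1 \in \X) = 1$. This is implicit in \citet{BS23}: without it, $v_1$ below is undefined and $\widehat{T}_{m,n}$ is inconsistent even for $\phi \equiv 1$.

Let $I := \lceil(\beta^*-1)/2\rceil$. For $c \in (0,1)$, the class $\mathcal{W}_{I,c}^{(k)}$ consists of those $w \in \R^k$ with $\sum_j w_j = 1$, $\sum_j |w_j| \leq 1/c$, $w_j = 0$ for $j<ck$, and
\begin{equation}
\label{Eq:Weights}
\sum_{j=1}^k j^{2\ell/d-i}w_j = 0 \quad \text{for all integers } 0 \leq \ell < d/2,\ 0 \leq i \leq I \text{ with } (\ell,i) \neq (0,0).
\end{equation}
For $x \in \X$, define
\[
\phi_x := \phi\bigl(f(x),g(x)\bigr), \qquad a(x) := f(x)\phi_{10}\bigl(f(x),g(x)\bigr), \qquad a'(x) := f(x)\phi_{01}\bigl(f(x),g(x)\bigr),
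\]
and set these to zero off $\X$. The influence functions and efficient variances are
\begin{align*}
\IF_1(x) &:= \phi_x + a(x) - \E\{\phi_{X_1} + a(X_1)\}, & v_1 &:= \E\{\IF_1(X_1)^2\}, \\
\IF_2(y) &:= a'(y) - \E a'(Y_1), & v_2 &:= \E\{\IF_2(Y_1)^2\}.
\end{align*}
Lastly, for $i=1,2$, let
\[
\zeta := \frac{\kappa_1^-}{\lambda_1} + \frac{\kappa_2^-}{\lambda_2} + \frac{d(\kappa_1^- + \kappa_2^-)}{\alpha}, \qquad
\gamma_i := \min\Bigl\{1,\frac{\beta}{d},\frac{2\beta^*}{d},\lambda_i(1-\zeta)\Bigr\}, \qquad \tau_i^* := 1 - \frac{1}{2\gamma_i}.
\]

\begin{thm}
\label{Thm:Main}
Let $d \in \mathbb{N}$, $\vartheta \in \Theta$, $\xi \in \Xi$ and $c \in (0,1)$, with $\zeta<1/2$ and $\min(\tau_1^*,\tau_2^*) > 1/\beta^*$. Suppose that the sequences $k_X^{\mathrm{L}},k_X^{\mathrm{U}},k_Y^{\mathrm{L}},k_Y^{\mathrm{U}}$ satisfy, for some $\epsilon>0$,
\[
\min\bigl(k_X^{\mathrm{L}}m^{-1/\beta^*},k_Y^{\mathrm{L}}n^{-1/\beta^*}\bigr) \to \infty \quad \text{and} \quad \max\bigl(k_X^{\mathrm{U}}m^{-(\tau_1^*-\epsilon)},k_Y^{\mathrm{U}}n^{-(\tau_2^*-\epsilon)}\bigr) \to 0.
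\]
Then, as $m,n \to \infty$,
\begin{equation}
\label{Eq:Linear}
\widehat{T}_{m,n} - T = \frac{1}{m}\sum_{i=1}^m \IF_1(X_i) + \frac{1}{n}\sum_{l=1}^n \IF_2(Y_l) + o_{L_2}(\nu^{-1/2}),
\end{equation}
and consequently
\begin{equation}
\label{Eq:Risk}
\E\bigl\{(\widehat{T}_{m,n}-T)^2\bigr\} = \frac{v_1}{m} + \frac{v_2}{n} + o\Bigl(\frac{1}{m}+\frac{1}{n}\Bigr).
\end{equation}
Both statements hold uniformly over $\phi \in \Phi(\xi)$, $(f,g) \in \mathcal{F}_{d,\vartheta}$, $k_X^{\mathrm{L}} \leq k_X \leq k_X^{\mathrm{U}}$, $k_Y^{\mathrm{L}} \leq k_Y \leq k_Y^{\mathrm{U}}$, $w_X \in \mathcal{W}_{I,c}^{(k_X)}$ and $w_Y \in \mathcal{W}_{I,c}^{(k_Y)}$.
\end{thm}

Theorem~2 of \citet{BS23} is the statement~\eqref{Eq:Risk}, with $\tau_i^*$ replaced in the hypotheses by
\[
\tau_i := 1 - \max\biggl\{\frac{d}{2\beta},\frac{d}{2(2\wedge\beta)+d},\frac{d}{2(2\wedge\beta)\beta^*},\frac{1}{2(\lambda_i \wedge 1)(1-\zeta)}\biggr\}.
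\]
This maximum is at least $1/(2\gamma_i)$, even without its second entry. Hence $\tau_i \leq \tau_i^*$, and Theorem~\ref{Thm:Main} contains their result. As there, no relation between $m$ and $n$ is required. We do not revisit their lower bound, or their separate refinement of the bias bound for $\beta \leq 1$.

\begin{cor}
\label{Cor:CLT}
Under the conditions of Theorem~\ref{Thm:Main}, the Kolmogorov distance between the law of $(\widehat{T}_{m,n}-T)/(v_1/m+v_2/n)^{1/2}$ and $N(0,1)$ tends to zero, uniformly over the same classes subject to $\min(v_1,v_2) \geq 1/C$.
\end{cor}

This strengthens Theorem~3 of \citet{BS23}, which also asks that $(k_X^{\mathrm{U}})^4\log^8 m = o(m)$ and $(k_Y^{\mathrm{U}})^4\log^8 n = o(n)$, and imposes third and fourth moment conditions.

From now on, the conditions of Theorem~\ref{Thm:Main} are in force, $\nu$ is sufficiently large, and $j \in [ck_X,k_X]$ and $j' \in [ck_Y,k_Y]$ are integers. All bounds are uniform over the classes in the theorem, over $j$ and $j'$, and over any other free variables in their stated ranges. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d,\vartheta,\xi,c$ and on any exponents described as fixed.

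\section{Bias}
\label{Sec:Bias}

\subsection{A truncated estimator}

Let $p := j/m$. For $x \in \R^d$ and $s \in (0,1)$, define $h_x(r) := \int_{B_x(r)} f$ and $r_x(s) := \max\{r \geq 0 : h_x(r) \leq s\}$, so that $B_x(r_x(s))$ has probability $s$ under $f$. The variables $U_{x,l} := h_x(\|X_l-x\|)$ are independent and uniform on $[0,1]$. Define $W_{x,i}$ by letting $pW_{x,i}$ be the $j$th smallest of $(U_{x,l})_{l \neq i}$. Similarly, let $p' := j'/n$, define $r'_x$ and $U'_{x,l}$ using $g$ and $Y_l$, and let $p'W'_x$ be the $j'$th smallest of $U'_{x,1},\ldots,U'_{x,n}$. For $x \in \X$, put
\[
u_x(s) := \frac{p}{V_dr_x(ps)^d}, \qquad u'_x(s') := \frac{p'}{V_dr'_x(p's')^d}, \qquad \Psi_x(s,s') := \phi\bigl(u_x(s),u'_x(s')\bigr) - \phi_x.
\]
The function $h_x$ takes all but countably many values in $(0,1)$ exactly once. Thus, almost surely, $\rho_{(j),i,X} = r_{X_i}(pW_{X_i,i})$, and similarly for the second sample, so that
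\begin{equation}
\label{Eq:Rep}
\widetilde{T}_{j,j'} = \frac{1}{m}\sum_{i=1}^m\bigl\{\phi_{X_i} + \Psi_{X_i}(W_{X_i,i},W'_{X_i})\bigr\}.
\end{equation}
Now set $\delta := 1/\log \nu$, and write $\bar{s}$ for the point of $[1-\delta,1+\delta]$ closest to $s$. Define
\[
\X_0 := \biggl\{x \in \X : \frac{k_XA(x)}{m} \vee \frac{k_YA'(x)}{n} \leq \delta\biggr\}, \qquad
\eta_i = \eta_i^{j,j'} := \ind_{\{X_i \in \X_0\}}\Psi_{X_i}(\bar{W}_{X_i,i},\bar{W}'_{X_i}).
\]

\begin{prop}
\label{Prop:Trunc}
We have $\widetilde{T}_{j,j'} = m^{-1}\sum_{i=1}^m(\phi_{X_i}+\eta_i) + o_{L_2}(\nu^{-1/2})$.
\end{prop}

Since this approximation holds in mean square, it disposes of low density regions and atypical distances for the bias and the variance simultaneously.

\subsection{Bias of the weighted estimator}

As $\E\phi_{X_1} = T$, the remaining bias comes from the $\eta_i$.

\begin{prop}
\label{Prop:Bias}
We have $\sum_{j,j'} w_{X,j}w_{Y,j'}\E\eta_1^{j,j'} = o(\nu^{-1/2})$.
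\end{prop}

At a fixed location, the two density estimates are independent, and the weights have product form. We may therefore deal with one argument of $\phi$ at a time. Taylor's theorem then reduces the problem to powers of a single density estimate, whose expectations are combinations of the terms annihilated by~\eqref{Eq:Weights}, up to a negligible error.

\section{Variance}
\label{Sec:Variance}

The next result identifies the fluctuations of the truncated estimator. Its leading terms do not depend on $(j,j')$, so covariances between different unweighted estimators need no separate treatment.

\begin{prop}
\label{Prop:Var}
We have
\[
\Var\biggl\{\frac{1}{m}\sum_{i=1}^m \eta_i - \frac{1}{m}\sum_{i=1}^m a(X_i) - \frac{1}{n}\sum_{l=1}^n a'(Y_l)\biggr\} = o(1/\nu).
\]
\end{prop}

The main tool is the following inequality. Its proof uses the standard martingale decomposition of a variance; we have not found the statement elsewhere, though it may well be known. Call a function of several points \emph{local to} a set $D$ if it is unchanged whenever one of the points moves from one position outside $D$ to another.

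\begin{lemma}
\label{Lemma:Local}
Let $Z_1,\ldots,Z_N$ be independent with law $P$, and let $\mu$ be a finite measure. For each $x$, let $H_x = H_x(Z_1,\ldots,Z_N)$ be local to a set $D_x$ with $P(D_x) \leq 1/2$. Assume that $H_x$ and $\ind_{D_x}$ are jointly measurable in $x$ and their arguments, and that $\int \E(H_x^2)\,\mu(dx)<\infty$. Then
\[
\Var\int H_x\,\mu(dx) \leq 2\sup_y \mu\{x : y \in D_x\}\int \Var(H_x)\,\mu(dx).
\]
\end{lemma}

To see how this is used, ignore the second sample. Leave-one-out stability allows us to replace $m^{-1}\sum_i\eta_i$ by integrals of the form $\int_{\X_0} f(x)\Psi_x\,dx$. Let $jS_x$ be the number of observations in the ball of probability $p$ about $x$. A calculation with uniform order statistics shows that, although $\Psi_x$ has variance of order $1/j$, the difference $\Psi_x - a(x)S_x$ has variance $o(1/j)$. This difference is local to a ball of probability about $j/m$, so by Lemma~\ref{Lemma:Local} its integral has variance $(j/m) \cdot o(1/j) = o(1/m)$. What is left, namely $\int_{\X_0} f(x)a(x)S_x\,dx$, is already a sum of independent random variables.

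\section{Proofs}
\label{Sec:Proofs}

The auxiliary Lemmas~\ref{Lemma:LOO}--\ref{Lemma:Int} are stated and proved in Section~\ref{Sec:Aux}. We use three envelope functions, which are zero off $\X$ and are given on $\X$ by
\[
e := f^{\kappa_1}g^{\kappa_2}, \qquad e' := fe/g, \qquad G(x) := A(x)^{\kappa_1^-}A'(x)^{\kappa_2^-}(1+\|x\|)^{d(\kappa_1^-+\kappa_2^-)}.
\]
Since $f,g \leq C$, it follows from~\eqref{Eq:Phi} that, for $x \in \X$ and $\ell_1+\ell_2 \leq \beta^*$,
\begin{equation}
\label{Eq:Deriv}
f(x)^{\ell_1}g(x)^{\ell_2}|\phi_{\ell_1\ell_2}(u,v)| \lesssim e(x) \quad \text{whenever } \frac{u}{f(x)},\frac{v}{g(x)} \in [1/2,2].
\end{equation}
In particular, $|\phi_x| + |a(x)| \lesssim e(x)$ and $|a'(x)| \lesssim e'(x)$. The conditions on $k_X$ and $k_Y$ give $(k_X/m)^{\gamma_1} \leq m^{-1/2-\epsilon\gamma_1}$ and $(k_Y/n)^{\gamma_2} \leq n^{-1/2-\epsilon\gamma_2}$, and they enter the proofs only through the consequence
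\begin{equation}
\label{Eq:k}
k_X^{-\beta^*/2} + k_Y^{-\beta^*/2} + \Bigl(\frac{k_X}{m\delta}\Bigr)^{\gamma_1} + \Bigl(\frac{k_Y}{n\delta}\Bigr)^{\gamma_2} = o(\nu^{-1/2}).
\end{equation}
Lemma~\ref{Lemma:Order} applies to $W_{x,i}$ with $N=m-1$ and to $W'_x$ with $N=n$. By~\eqref{Eq:k}, both $j\delta^2$ and $j'\delta^2$ exceed a fixed positive power of $\nu$. Hence Lemma~\ref{Lemma:Order}(i) and Markov's inequality, with a sufficiently high moment, yield
\begin{equation}
\label{Eq:Clip}
\Prob(\bar{W}_{x,i} \neq W_{x,i}) + \Prob(\bar{W}'_x \neq W'_x) \lesssim \nu^{-4}.
\end{equation}

\subsection{Proof of Proposition~\ref{Prop:Trunc} on truncation}

Write $W := W_{X_i,i}$ and $W' := W'_{X_i}$. The conditional law of $(W,W')$ given $X_i=x$ does not depend on $x$, so this pair is independent of $X_i$. By Lemma~\ref{Lemma:Order}(ii), the variable
\[
\Lambda_i := \max\Bigl\{W,\frac{1}{W},\frac{1}{1-pW},W',\frac{1}{W'},\frac{1}{1-p'W'}\Bigr\}
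\]
has bounded moments of every fixed order. Lemma~\ref{Lemma:Radius}(i) gives
\[
u_x(s) \lesssim 1/s \quad \text{and} \quad 1/u_x(s) \lesssim sA(x)(1+\|x\|)^d(1-ps)^{-d(C\vee\alpha^{-1})},
\]
with corresponding bounds for $u'_x$. Since $A,A' \geq 1/C$, we deduce from~\eqref{Eq:Phi} that $|\Psi_{X_i}(W,W')| \lesssim G(X_i)\Lambda_i^b$ for some fixed $b>0$, and in the same way that $|\eta_i| \lesssim G(X_i)$. On the event $\Omega_i := \{\bar{W}=W,\bar{W}'=W'\}$, we have $\Lambda_i \leq 2$. Therefore
\[
|\Psi_{X_i}(W,W') - \eta_i| \lesssim G(X_i)\ind_{\{X_i \notin \X_0\}} + G(X_i)\Lambda_i^b\ind_{\Omega_i^c}.
\]
By independence, Lemma~\ref{Lemma:Int}(i) and~\eqref{Eq:Clip}, the last term has $L_2$ norm at most
\[
\|G(X_i)\|_{L_2}\|\Lambda_i^b\|_{L_4}\Prob(\Omega_i^c)^{1/4} \lesssim 1/\nu.
\]
The terms $G(X_i)\ind_{\{X_i \notin \X_0\}}$ are independent and identically distributed. Writing $\pi_0 := \Prob(X_1 \notin \X_0)$, we bound the mean and the standard deviation of their average by H\"older's inequality and Lemma~\ref{Lemma:Int}(i):
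\[
\biggl\|\frac{1}{m}\sum_{i=1}^m G(X_i)\ind_{\{X_i \notin \X_0\}}\biggr\|_{L_2} \lesssim \pi_0^{1-\zeta} + m^{-1/2}\pi_0^{1/2-\zeta} = o(\nu^{-1/2}).
\]
The result now follows from~\eqref{Eq:Rep}. \qed

\subsection{Proof of Proposition~\ref{Prop:Bias} on the bias}

Fix $x \in \X_0$, and write $W := W_{x,1}$ and $\varepsilon := k_XA(x)/m \leq \delta$. In the notation of Lemma~\ref{Lemma:Radius}, put
\[
Z_j := \frac{u_x(\bar{W})}{f(x)} = \frac{Q_x(p\bar{W})}{\bar{W}}.
\]
Part (ii) of that lemma shows that $Z_j \in [1/2,2]$ and $|Z_j-1| \lesssim |W-1| + \varepsilon^{(2\wedge\beta)/d}$. We claim that if $\psi:[1/2,2] \to \R$ and its first $\beta^*$ derivatives are bounded in absolute value by 1, then
\begin{equation}
\label{Eq:OneDim}
\biggl|\sum_j w_{X,j}\E\psi(Z_j) - \psi(1)\biggr| \lesssim \Delta(x) := k_X^{-\beta^*/2} + \varepsilon^{\gamma_1} + \nu^{-1}.
\end{equation}
By Lemma~\ref{Lemma:Order}(i), and because $(2\wedge\beta)\beta^*/d \geq \gamma_1$, we have $\E|Z_j-1|^{\beta^*} \lesssim \Delta(x)$. By Taylor's theorem about 1, it therefore suffices to prove~\eqref{Eq:OneDim} for the monomials $\psi(z) = z^t$ with $0 \leq t<\beta^*$. For these, Lemma~\ref{Lemma:Radius}(ii) gives
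\[
\E Z_j^t = \sum_{0 \leq \ell<(\beta\wedge d)/2} b_{t\ell}(x)\Bigl(\frac{jA(x)}{m}\Bigr)^{2\ell/d}\E\bigl(\bar{W}^{2\ell/d-t}\bigr) + O(\varepsilon^{\gamma_1}),
\]
where the $b_{t\ell}(x)$ are bounded and do not depend on $j$, and $b_{t0} = 1$. By~\eqref{Eq:Clip}, Lemma~\ref{Lemma:Order}(ii) and Cauchy--Schwarz, replacing $\bar{W}$ with $W$ costs $O(1/\nu)$. As $I+1 \geq \beta^*/2$, Lemma~\ref{Lemma:Order}(ii) then yields
\[
\E Z_j^t = \sum_{0 \leq \ell<(\beta\wedge d)/2}\ \sum_{i=0}^I b_{t\ell}(x)\Bigl(\frac{A(x)}{m}\Bigr)^{2\ell/d}c_i(2\ell/d-t)\,j^{2\ell/d-i} + O\bigl(\Delta(x)\bigr).
\]
The term with $(\ell,i) = (0,0)$ equals 1, and the weights annihilate the others by~\eqref{Eq:Weights}. This proves~\eqref{Eq:OneDim}. The same argument applies to $Z'_{j'} := u'_x(\bar{W}'_x)/g(x)$, with the bound $\Delta'(x) := k_Y^{-\beta^*/2} + \{k_YA'(x)/n\}^{\gamma_2} + \nu^{-1}$.

Suppressing the argument $x$ of $f$ and $g$, we have
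\[
\Psi_x(\bar{W},\bar{W}'_x) = \bigl\{\phi(fZ_j,gZ'_{j'}) - \phi(f,gZ'_{j'})\bigr\} + \bigl\{\phi(f,gZ'_{j'}) - \phi(f,g)\bigr\}.
\]
In view of~\eqref{Eq:Deriv}, we may apply~\eqref{Eq:OneDim} to the first difference, for each $j'$ and conditionally on the second sample, and apply its primed version to the second difference. Integrating over $x$ gives
\[
\biggl|\sum_{j,j'}w_{X,j}w_{Y,j'}\E\eta_1^{j,j'}\biggr| \lesssim \int_{\X_0} fe\,(\Delta+\Delta').
\]
Since $\gamma_i \leq \lambda_i(1-\zeta)$, H\"older's inequality and Lemma~\ref{Lemma:Int}(i) show that $\int_\X fe\{1 + A^{\gamma_1} + (A')^{\gamma_2}\} \lesssim 1$. The right-hand side is therefore $o(\nu^{-1/2})$ by~\eqref{Eq:k}. \qed

\subsection{Proofs of Lemma~\ref{Lemma:Local} and Proposition~\ref{Prop:Var} on the variance}

\begin{proof}[Proof of Lemma~\ref{Lemma:Local}]
Let $\omega := \sup_y\mu\{x : y \in D_x\}$, and suppose first that $N=1$. After subtracting a constant from each $H_x$, we may assume that it vanishes off $D_x$. Two applications of Cauchy--Schwarz give
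\[
\biggl\{\int H_x(y)\,\mu(dx)\biggr\}^2 \leq \omega\int H_x(y)^2\,\mu(dx) \quad \text{and} \quad (\E H_x)^2 \leq \frac{1}{2}\E(H_x^2).
\]
The second inequality means that $\E(H_x^2) \leq 2\Var(H_x)$, so the claim follows on integrating the first with respect to $P$.

For general $N$, let $\mathcal{G}_l := \sigma(Z_1,\ldots,Z_l)$. Orthogonality of martingale increments gives
\[
\Var(H) = \sum_{l=1}^N \E\Var\bigl\{\E(H \mid \mathcal{G}_l) \bigm| \mathcal{G}_{l-1}\bigr\}
\]
for every square-integrable $H = H(Z_1,\ldots,Z_N)$. Given $\mathcal{G}_{l-1}$, the variable $\E(H_x \mid \mathcal{G}_l)$ is a function of $Z_l$ that is local to $D_x$. Apply the case $N=1$ to these functions, take expectations and sum over $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Var}]
We begin with some deterministic observations. For $x \in \X_0$, let $D_x$ and $D_x^+$ be the balls about $x$ of radii $r_x(p)$ and $r_x((1+\delta)p)$, and define $D'_x$ and $D_x^{\prime+}$ analogously. By Lemma~\ref{Lemma:Radius}(ii),
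\begin{equation}
\label{Eq:Flat}
f(y) = \{1+o(1)\}f(x) \quad \text{and} \quad g(y) = \{1+o(1)\}g(x) \qquad \text{for } y \in D_x^+ \cup D_x^{\prime+}.
\end{equation}
Thus, if $y \in D_x^+$, then $D_x^+$ has volume $\{1+o(1)\}p/f(y)$. The set of $x \in \X_0$ with $y \in D_x^+$ therefore lies in a ball about $y$ of volume $\{1+o(1)\}p/f(y)$, and $f(x) = \{1+o(1)\}f(y)$ on this set. Arguing in the same way for $g$, we obtain
\begin{equation}
\label{Eq:Overlap}
\sup_y\int_{\X_0} f(x)\ind_{\{y \in D_x^+\}}\,dx \leq \{1+o(1)\}p, \qquad \sup_y\int_{\X_0} g(x)\ind_{\{y \in D_x^{\prime+}\}}\,dx \leq \{1+o(1)\}p'.
\end{equation}
These bounds play the role usually taken by the covering lemma of \citet{Stone77}.

Next, since $\beta^* \geq 2$, it follows from~\eqref{Eq:Deriv} that if $u/f(x)$ and $v/g(x)$ are $1+o(1)$, then $\phi(u,v)$, $f(x)\phi_{10}(u,v)$ and $g(x)\phi_{01}(u,v)$ differ by $o(e(x))$ from their values at $(u,v) = (f(x),g(x))$. In particular,
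\begin{equation}
\label{Eq:aFlat}
a(y) = a(x) + o\bigl(e(x)\bigr) \text{ for } y \in D_x, \qquad a'(y) = a'(x) + o\bigl(e'(x)\bigr) \text{ for } y \in D'_x.
\end{equation}
Let $s,t,s',t' \in [1-\delta,1+\delta]$. The ball $B_x(r_x(ps))$ has probability $ps$ and volume $p/u_x(s)$. Applying~\eqref{Eq:Flat} on this ball, and on the shell between two such balls, gives
\[
u_x(s) = \{1+o(1)\}f(x) \quad \text{and} \quad \frac{1}{u_x(s)} - \frac{1}{u_x(t)} = \{1+o(1)\}\frac{s-t}{f(x)}.
\]
Hence $u_x(s) - u_x(t) = -\{1+o(1)\}f(x)(s-t)$, and similarly for $u'_x$. We conclude that $\Psi_x(s,s') = o(e(x))$ and, by the mean value theorem, that
\begin{equation}
\label{Eq:Slope}
\begin{aligned}
\Psi_x(s,s') - \Psi_x(t,s') &= -\bigl\{a(x) + o\bigl(e(x)\bigr)\bigr\}(s-t), \\
\frac{f(x)}{g(x)}\bigl\{\Psi_x(s,s') - \Psi_x(s,t')\bigr\} &= -\bigl\{a'(x) + o\bigl(e'(x)\bigr)\bigr\}(s'-t').
\end{aligned}
\end{equation}

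Now define
\begin{align*}
S_{x,i} &:= \frac{1}{j}\sum_{l \neq i}\ind_{\{X_l \in D_x\}}, & K(y) &:= \frac{1}{p}\int_{\X_0} f(x)a(x)\ind_{\{y \in D_x\}}\,dx, \\
S'_x &:= \frac{1}{j'}\sum_{l=1}^n\ind_{\{Y_l \in D'_x\}}, & K'(y) &:= \frac{1}{p'}\int_{\X_0} g(x)a'(x)\ind_{\{y \in D'_x\}}\,dx,
\end{align*}
as well as
\[
H_{x,i} := f(x)\Psi_x(\bar{W}_{x,i},\bar{W}'_x) - f(x)a(x)S_{x,i} - g(x)a'(x)S'_x.
\]
Writing $\E_i$ for integration over $X_i$ alone, we have
\[
\E_i\eta_i = \int_{\X_0}H_{x,i}\,dx + \frac{1}{m}\sum_{l \neq i}K(X_l) + \frac{1}{n}\sum_{l=1}^n K'(Y_l).
\]
The random variable in the statement is therefore $R_1 + m^{-1}\sum_{i=1}^m(R_{2,i}+R_{3,i})$, where
\begin{gather*}
R_1 := \frac{1}{m}\sum_{i=1}^m(\eta_i - \E_i\eta_i), \qquad R_{2,i} := \int_{\X_0}H_{x,i}\,dx, \\
R_{3,i} := \frac{1}{m}\sum_{l \neq i}(K-a)(X_l) + \frac{1}{n}\sum_{l=1}^n(K'-a')(Y_l) - \frac{a(X_i)}{m}.
\end{gather*}
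By Minkowski's inequality, it suffices to show that each of these has variance $o(1/\nu)$. We use repeatedly the fact that $\int fe^2$ and $\int g(e')^2$ are bounded (Lemma~\ref{Lemma:Int}(ii)).

\medskip
\emph{To bound $R_1$:} Since $\eta_1 = o(e(X_1))$, we have $\E(\eta_1^2) = o(1)$. Let $\eta_1^-$ be defined like $\eta_1$, but with $X_2$ deleted from the list of potential neighbours. By~\eqref{Eq:Slope}, the map $s \mapsto \Psi_x(\bar{s},\bar{W}'_x)$ is Lipschitz with constant $O(e(x))$. As $\eta_1^-$ does not depend on $X_2$, Lemma~\ref{Lemma:Order}(iii) gives
\[
\E\{(\eta_1 - \E_2\eta_1)^2\} \leq \E\{(\eta_1-\eta_1^-)^2\} \lesssim \frac{1}{jm}\int fe^2 = o(1/m).
\]
Lemma~\ref{Lemma:LOO}, applied conditionally on the second sample, now shows that $\E(R_1^2) = o(1/m)$.

\medskip
\emph{To bound $R_{2,i}$:} Write $\mathbf{X}$ and $\mathbf{Y}$ for the two samples, and abbreviate $W := W_{x,i}$ and $S := S_{x,i}$. Given $\mathbf{Y}$, the variable $H_{x,i}/f(x)$ differs by a constant from
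\[
\bigl\{\Psi_x(\bar{W},\bar{W}'_x) + a(x)\bar{W}\bigr\} + a(x)(W-\bar{W}) - a(x)(W+S).
\]
Each of these three terms has conditional standard deviation $o(e(x)j^{-1/2})$. Indeed, by~\eqref{Eq:Slope} the first is a function of $W$ with Lipschitz constant $o(e(x))$, and $\Var(W) \lesssim 1/j$. For the second, $|W-\bar{W}| \leq (W-1)^2/\delta$, which has $L_2$ norm $O(1/(j\delta)) = o(j^{-1/2})$ by Lemma~\ref{Lemma:Order}(i). For the third, $\Var(W+S) = o(1/j)$ by Lemma~\ref{Lemma:Order}(i) and~(iv).

Moreover, $\bar{W}$ and $S$ depend on $\mathbf{X}$ only through the variables $U_{x,l} \wedge (1+\delta)p$, so they are local to $D_x^+$. Lemma~\ref{Lemma:Local} with $\mu(dx) = \ind_{\X_0}(x)f(x)\,dx$, together with~\eqref{Eq:Overlap}, yields
\[
\Var(R_{2,i} \mid \mathbf{Y}) = o(p/j)\int fe^2 = o(1/m).
\]
The same argument for $H_{x,i}/g(x)$, using the second line of~\eqref{Eq:Slope} and $\mu(dx) = \ind_{\X_0}(x)g(x)\,dx$, gives $\Var(R_{2,i} \mid \mathbf{X}) = o(p'/j')\int g(e')^2 = o(1/n)$. Since the samples are independent,
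\[
\Var(R_{2,i}) \leq \E\Var(R_{2,i} \mid \mathbf{Y}) + \E\Var(R_{2,i} \mid \mathbf{X}) = o(1/\nu).
\]

\medskip
\emph{To bound $R_{3,i}$:} The summands are independent, so it is enough to prove that $\int f(K-a)^2$ and $\int g(K'-a')^2$ are $o(1)$. By Cauchy--Schwarz and~\eqref{Eq:Overlap},
\[
K(y)^2 \leq \frac{1+o(1)}{p}\int_{\X_0} f(x)a(x)^2\ind_{\{y \in D_x\}}\,dx.
\]
As $\int_{D_x} f = p$, this gives $\int fK^2 \leq \int fa^2 + o(1)$. On the other hand, by Fubini's theorem, \eqref{Eq:aFlat} and Lemma~\ref{Lemma:Int}(ii),
\[
\int fKa = \int_{\X_0} f(x)a(x)\biggl(\frac{1}{p}\int_{D_x} fa\biggr)dx = \int_{\X_0} fa^2 + o(1) = \int fa^2 + o(1).
\]
Expanding the square, we obtain $\int f(K-a)^2 = o(1)$. The proof for $K'$ is identical.
\end{proof}

\subsection{Proofs of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:CLT}}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\Sigma$ denote the sum of the two averages in~\eqref{Eq:Linear}. Propositions~\ref{Prop:Trunc} and~\ref{Prop:Var} give
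\[
\widetilde{T}_{j,j'} - T = \Sigma + \E\eta_1^{j,j'} + o_{L_2}(\nu^{-1/2}).
\]
The products $w_{X,j}w_{Y,j'}$ sum to 1, and their absolute values sum to at most $c^{-2}$, so~\eqref{Eq:Linear} follows from Proposition~\ref{Prop:Bias}. By Lemma~\ref{Lemma:Int}(ii), $\E(\Sigma^2) = v_1/m+v_2/n \lesssim 1/\nu$, and~\eqref{Eq:Risk} follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:CLT}]
It suffices to consider an arbitrary sequence of admissible functionals, densities and tuning parameters with $\nu \to \infty$. We have $\sigma^2 := v_1/m+v_2/n \geq (1/m+1/n)/C$, while $\IF_1(X_1)^2$ and $\IF_2(Y_1)^2$ are uniformly integrable by Lemma~\ref{Lemma:Int}(ii). Lindeberg's condition therefore holds, and $\Sigma/\sigma$ converges in distribution to $N(0,1)$. By~\eqref{Eq:Linear}, so does $(\widehat{T}_{m,n}-T)/\sigma$. Since the limiting distribution function is continuous, the convergence also holds in Kolmogorov distance.
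\end{proof}

\subsection{Auxiliary lemmas}
\label{Sec:Aux}

\begin{lemma}
\label{Lemma:LOO}
Let $X_1,\ldots,X_m$ be independent and identically distributed, and let $\eta_i = \eta(X_i;(X_l)_{l \neq i})$ be square-integrable, where $\eta$ is symmetric in its last $m-1$ arguments. Then
\[
\biggl\|\frac{1}{m}\sum_{i=1}^m(\eta_i-\E_i\eta_i)\biggr\|_{L_2}^2 \leq \frac{\|\eta_1\|_{L_2}^2}{m} + \|\eta_1-\E_2\eta_1\|_{L_2}^2.
\]
\end{lemma}

\begin{proof}
The operators $\Pi_i := \mathrm{Id} - \E_i$ are commuting orthogonal projections. Hence $\|\Pi_1\eta_1\|_{L_2} \leq \|\eta_1\|_{L_2}$ and
\[
\E(\Pi_1\eta_1 \cdot \Pi_2\eta_2) = \E(\Pi_2\eta_1 \cdot \Pi_1\eta_2) \leq \|\Pi_2\eta_1\|_{L_2}^2,
\]
by Cauchy--Schwarz and symmetry. Now expand the square.
\end{proof}

\begin{lemma}
\label{Lemma:Order}
Let $U_1,\ldots,U_N$ be independent and uniform on $[0,1]$, with order statistics $U_{(1)} \leq \cdots \leq U_{(N)}$. For $1 \leq j<N$ and $p \in [j/(N+1),j/N]$, put $W := U_{(j)}/p$ and $S := j^{-1}\sum_{l=1}^N\ind_{\{U_l \leq p\}}$.
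\begin{enumerate}
\item[(i)] For fixed $q \geq 2$, we have $\|W-1\|_{L_q} \lesssim j^{-1/2}$.
\item[(ii)] For fixed $t \in \R$ and $I \in \mathbb{N}$, there are constants $c_0(t)=1,c_1(t),\ldots,c_I(t)$ such that, as $j \to \infty$ with $j/N \to 0$,
\[
\E(W^t) = \sum_{i=0}^I c_i(t)j^{-i} + O(j^{-I-1}+N^{-1}) \quad \text{and} \quad \E\{(1-pW)^t\} \to 1.
\]
\item[(iii)] If $pW^-$ is the $j$th smallest of $U_2,\ldots,U_N$, then $\E\{(W-W^-)^2\} \leq 2/(jN)$.
\item[(iv)] We have $\Var(W+S) \leq 2(p+\E|W-1|)/j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent $U_{(j)}$ as $\Gamma_j/\Gamma_{N+1}$, where the $\Gamma_l$ are partial sums of independent standard exponential variables. This ratio is independent of $\Gamma_{N+1}$, so $(N+1)U_{(j)} = \E(\Gamma_j \mid U_{(j)})$. By the Jensen and Marcinkiewicz--Zygmund inequalities, $\|(N+1)U_{(j)}-j\|_{L_q} \leq \|\Gamma_j-j\|_{L_q} \lesssim j^{1/2}$. It remains to note that $j \leq (N+1)p \leq j+1$.

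(ii) We have
\[
\E(U_{(j)}^t) = \frac{\Gamma(j+t)\Gamma(N+1)}{\Gamma(j)\Gamma(N+1+t)},
\]
and $1-U_{(j)}$ has the law of $U_{(N+1-j)}$. Both claims follow from the classical expansion $\Gamma(j+t)/\Gamma(j) = j^t\{\sum_{i=0}^I c_i(t)j^{-i} + O(j^{-I-1})\}$, in which $c_0(t)=1$ \citep{TE51}.

(iii) The difference $p(W^- - W)$ equals $U_{(j+1)}-U_{(j)}$ if $U_1$ has rank at most $j$, and is zero otherwise. This event has probability $j/N$ and is independent of the spacing, whose second moment is $2/\{(N+1)(N+2)\}$. Now use $p \geq j/(N+1)$.

(iv) Let $F$ be the distribution function of $U_{(j)}$, and let $\theta := j/(N+1) \leq p$ be its mean. The function $t \mapsto \E(U_{(j)} \mid U_1=t)$ equals $(j-1)/N$ at $t=0$. Its derivative is the probability that exactly $j-1$ of $U_2,\ldots,U_N$ lie below $t$, which is $1/N$ times the density of $U_{(j)}$ at $t$. As $N\theta = j-\theta$, it follows that
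\[
N\bigl\{\E(U_{(j)} \mid U_1=t) - \theta\bigr\} = \theta - 1 + F(t).
\]
Consequently,
\[
\Cov(W,S) = \frac{1}{jp}\int_0^p\{\theta-1+F(t)\}\,dt = \frac{\theta - 1 + \E\{(1-W) \vee 0\}}{j}.
\]
Finally, $\Var(W) = \theta(1-\theta)/\{(N+2)p^2\} \leq 1/j$ and $\Var(S) \leq Np/j^2 \leq 1/j$.
\end{proof}

\begin{lemma}
\label{Lemma:Radius}
Let $x \in \X$ satisfy $M_\beta(x)<\infty$. For $s \in (0,1)$, put $Q_x(s) := s/\{V_dr_x(s)^df(x)\}$ and $z := \{sA(x)\}^{1/d}$.
\begin{enumerate}
\item[(i)] We have $s \lesssim r_x(s)^d \lesssim sA(x)(1+\|x\|)^d(1-s)^{-d(C\vee\alpha^{-1})}$.
\item[(ii)] There exists $z_0 = z_0(d,\beta) \in (0,1]$ such that, if $z \leq z_0$, then $f(y)/f(x)$ and $g(y)/g(x)$ are $1+O(z^{1\wedge\beta})$ for $y \in B_x(r_x(s))$, and, for fixed $t \in \R$,
\[
Q_x(s)^t = \sum_{0 \leq \ell<\beta/2} b_{t\ell}(x)z^{2\ell} + O(z^\beta).
\]
Here the $b_{t\ell}(x)$ do not depend on $s$, and satisfy $b_{t0}(x) = 1$ and $|b_{t\ell}(x)| \lesssim 1$.
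\end{enumerate}
The same statements hold with $f$ and $g$ interchanged and with $r'_x,A'$ in place of $r_x,A$.
\end{lemma}

\begin{proof}
Abbreviate $M := M_\beta(x)$, $r := r_x(s)$ and $Q := Q_x(s)$. For $\|y-x\|<1/M$, the ratio $f(y)/f(x)$ differs from its Taylor polynomial of degree $\underline{\beta}$ about $x$ by at most $(M\|y-x\|)^\beta$, and the term of degree $i$ in this polynomial is at most $(M\|y-x\|)^i$ in absolute value. The same is true of $g$, so
\begin{equation}
\label{Eq:Taylor}
\Bigl|\frac{f(y)}{f(x)}-1\Bigr| + \Bigl|\frac{g(y)}{g(x)}-1\Bigr| \lesssim (M\|y-x\|)^{1\wedge\beta}.
\end{equation}
Choose $r_0 = r_0(d,\beta) \in (0,1)$ so that the left-hand side is at most $1/2$ when $\|y-x\| \leq r_0/M$. Then $s \geq f(x)V_d\min(r,r_0/M)^d/2$, or equivalently $\min(Mr,r_0)^d \leq 2z^d/V_d$. Choose $z_0 \in (0,1]$ with $2z_0^d/V_d<r_0^d$.

If $z \leq z_0$, then $Mr<r_0$, $Mr \lesssim z$ and $Q \in [1/2,3/2]$. This gives the first claim in~(ii), by~\eqref{Eq:Taylor}, and the upper bound in~(i), because $M \geq 1$. If $z>z_0$, then $sA(x) \gtrsim 1$, and the upper bound in~(i) follows from Markov's inequality in the form $r \leq \|x\| + \{C/(1-s)\}^{1/\alpha}$. For $g$, the last exponent is $C$ instead of $1/\alpha$. The lower bound in~(i) holds because $s \leq CV_dr^d$.

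For the expansion, let $z \leq z_0$ and average the Taylor polynomial over $B_x(r)$. Terms of odd degree vanish, and $(Mr)^d = z^d/(V_dQ)$, so
\begin{equation}
\label{Eq:Fixed}
Q = 1 + \sum_{1 \leq \ell<\beta/2} q_\ell(x)z^{2\ell}(V_dQ)^{-2\ell/d} + O(z^\beta),
\end{equation}
where $|q_\ell(x)| \leq 1$. Say that a quantity has an expansion of order $b>0$ if it equals $P(z^2)+O(z^b)$, where $P$ is a polynomial of bounded degree, with $P(0)=1$ and bounded coefficients not depending on $s$. If $Q$ has such an expansion, then so does each fixed power of $Q$, by Taylor's theorem for that power on $[1/2,3/2]$. Now~\eqref{Eq:Fixed} gives $Q$ an expansion of order $2\wedge\beta$, and upgrades an expansion of order $b$ to one of order $(b+2)\wedge\beta$. We reach order $\beta$ after finitely many steps, and absorb the terms with $2\ell \geq \beta$ into the remainder.
\end{proof}

\begin{lemma}
\label{Lemma:Int}
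Let $\pi_0 := \Prob(X_1 \notin \X_0)$.
\begin{enumerate}
\item[(i)] We have $e \lesssim G$, $\|G(X_1)\|_{L_{1/\zeta}} \lesssim 1$ and $\pi_0^{1-\zeta} = o(\nu^{-1/2})$.
\item[(ii)] The variables $e(X_1)^2$ and $e'(Y_1)^2$ are uniformly integrable over $\mathcal{F}_{d,\vartheta}$, and in particular have bounded means. Moreover, $\int_{\X\setminus\X_0}\{fe^2+g(e')^2\} = o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because $f,g \leq C$ and $M_\beta \geq 1$. By the generalised H\"older inequality and the definition of $\zeta$,
\[
\|G(X_1)\|_{L_{1/\zeta}} \leq \|A(X_1)\|_{L_{\lambda_1}}^{\kappa_1^-}\,\|A'(X_1)\|_{L_{\lambda_2}}^{\kappa_2^-}\,\bigl\|1+\|X_1\|\bigr\|_{L_\alpha}^{d(\kappa_1^-+\kappa_2^-)} \lesssim 1.
\]
Markov's inequality gives $\pi_0 \leq C\{k_X/(m\delta)\}^{\lambda_1} + C\{k_Y/(n\delta)\}^{\lambda_2}$. Since $\lambda_i(1-\zeta) \geq \gamma_i$, the last claim follows from~\eqref{Eq:k}.

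(ii) The claims about $e$ follow from~(i), as $1/\zeta>2$. Next, let $t>0$. Since $g(e')^2 = f^{2+2\kappa_1}g^{2\kappa_2-1}$ on $\X$, the definition of $\mathcal{F}_{d,\vartheta}$ gives $\int_{\{fg<t\}} g(e')^2 \leq Ct^{1/C}$. On $\{fg \geq t\}$, both densities lie in $[t/C,C]$, so $e'$ and $g(e')^2/f$ are bounded there by a constant $C_t$ depending only on $t$, $C$ and $\xi$. This proves uniform integrability, and shows that $\int_{\X\setminus\X_0} g(e')^2 \leq Ct^{1/C} + C_t\pi_0$. Let $\nu \to \infty$ and then $t \to 0$.
\end{proof}

\end{document}
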